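\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\bm{m}}
\newcommand{\n}{\bm{n}}
\newcommand{\w}{\bm{w}}
\newcommand{\om}{\bm{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title{Spacings of a Linear Form Modulo One:\\ Short Proofs of Finiteness and Quasiperiodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spacings between neighboring energy levels of a quantum harmonic oscillator in a window of fixed width. We first prove the Boshernitzan--Dyson theorem, that badly approximable frequencies give boundedly many distinct spacings, from the pigeonhole principle and division with remainder. We then take frequencies forming a basis of a number field. We show that, after division by a suitable unit, the spacings lie in a finite set, and that their distribution is close to a Lipschitz function of the rescaled conjugates of that unit. The quasiperiodicity theorem of Bleher, Homma, Ji, Roeder, and Shen follows by substitution, as does its extension to all number fields by Haynes and Roeder. We end with two examples showing that two details of the original statements need correction.
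\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical Motivation}
After an affine change of scale, a quantum harmonic oscillator with $d+1$ degrees of freedom has energy levels $n_0+n_1\omega_1+\dots+n_d\omega_d$, where the $n_j$ are non-negative integers and the $\omega_j>0$ are ratios of frequencies. Each $\n=(n_1,\dots,n_d)$ with $\n\cdot\om<E+1$ contributes exactly one level to the window $[E,E+1)$. Modulo $1$, the levels in this window are therefore the values of a linear form at the integer points of a simplex that grows with $E$. One asks how many different distances occur between neighboring levels, and how often each occurs.

\subsection{Mathematical Problem}
Let $1,\omega_1,\dots,\omega_d\in\R$ be linearly independent over $\Q$, and put
\[
L=\Z+\Z\omega_1+\dots+\Z\omega_d,\qquad \m(n_0+\n\cdot\om)=\n .
\]
Thus $\m:L\to\Z^d$ is additive. We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the distance to $\Z$, and $\T$ for $\R/2\pi\Z$. Fix a bounded convex set $R\subset\R^d$ of diameter $b$ that contains a closed cube of side $2\rho>0$ with edges parallel to the axes. Set
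\[
M(t)=tR\cap\Z^d,\qquad Y(t)=\{y\in L:\m(y)\in tR\}.
\]
We consider only those $t>0$ for which $|M(t)|\ge2$, so that $bt\ge1$.

The set $Y(t)$ has period $1$, and its points in $[0,1)$ are the fractional parts of $\n\cdot\om$ for $\n\in M(t)$. The distance from $\n\cdot\om$ to the next point of $Y(t)$ is
\begin{equation}\label{EQ:NEXT}
\delta(\n)=\min\{x\in L: x>0,\ \n+\m(x)\in tR\}.
\end{equation}
The numbers $\delta(\n)$, $\n\in M(t)$, are the \emph{spacings} at time $t$, and $D(t)$ is the number of distinct ones. Each spacing $\delta$ satisfies $\delta\le1$ and $|\m(\delta)|\le bt$. In \cite{BHJRS} the spacing that leaves $[0,1)$ is discarded. This changes proportions by $O(t^{-d})$, so the theorems below hold with either convention.

\subsection{Previous Works}
For $d=1$ the three gap theorem gives $D(t)\le3$; see \cite{SOS}. Bleher \cite{BLEHER} computed the distribution of the spacings for the golden mean. In unpublished work, Dyson bounded $D(t)$ for bases of number fields, and Boshernitzan and Dyson bounded it for all badly approximable $\om$. The first published proof, by Bleher, Homma, Ji, Roeder, and Shen \cite{BHJRS}, controls the largest spacing with a transference theorem from \cite{CASSELS}. Haynes and Marklof \cite{HM} gave another proof, through Dani's correspondence and Mahler's criterion. The formula (\ref{EQ:NEXT}) is their starting point, following \cite{MS}.

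The main new result of \cite{BHJRS} is that, for a cubic field with one fundamental unit, the distribution of the spacings is asymptotically quasiperiodic in $\log t$. Its proof uses the finiteness of the classes of integers of given norm, the stable and unstable spaces of a companion matrix, an inclusion--exclusion count of lattice points, and a separate Lipschitz estimate for partitions of $R$. Haynes and Roeder \cite{HR} extended the result to all real number fields. They shortened the proof that the normalized spacings form a finite set, kept the analysis of the partitions, and treated the dynamics with commuting matrix logarithms and the Jordan decomposition.

We keep three ideas from these papers: the separation of distinct spacings and the partition of $R$ by its translates, both from \cite{BHJRS}, and the argument by bounded conjugates from \cite[Section 3]{HR}. The rest is replaced as follows.
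\begin{itemize}
\item A short induction (Lemma~\ref{LEM:GREEDY}) replaces transference and homogeneous dynamics. It is modeled on Ostrowski's expansion \cite{OSTROWSKI} for $d=1$.
\item The linear identity (\ref{EQ:COORD}) replaces all of the matrix analysis. This identity is classical. Haynes \cite[Section 4]{HAYNES} recently used it in cubic fields, together with units preserving $L$, for a different gap problem.
\item One observation about convex sets (Lemma~\ref{LEM:STABLE}) gives both the lattice point count and the Lipschitz estimate.
\end{itemize}

\subsection{Main Results}
Theorem numbers from \cite{BHJRS} refer to the arXiv version.

\begin{defn}
The vector $\om$ is \emph{badly approximable} if there is $K\in(0,1]$ such that $\|\n\cdot\om\|\ge K|\n|^{-d}$ for all nonzero $\n\in\Z^d$.
\end{defn}

\begin{thm}[Boshernitzan--Dyson]\label{THM:BD}
If $\om$ is badly approximable, then $D(t)\le(2^{d+4}b/\rho)^dK^{-d-1}$ for all $t$.
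\end{thm}

In the remaining results, $1,\omega_1,\dots,\omega_d$ is a $\Q$-basis of a number field $\Phi\subset\R$. The ring of integers is $\Z_\Phi$, and the embeddings into $\C$ are $\sigma_0=\mathrm{id},\sigma_1,\dots,\sigma_d$. We write $P$ for the simplex of probability vectors indexed by the finite set under discussion.

\begin{defn}
Let $B\ge1$. A unit $\eps>0$ of $\Z_\Phi$ is \emph{$B$-adapted} to $t$ if $\eps L=L$ and all the coordinates of
\[
\bm z=\bigl(\sigma_1(\eps)/t,\dots,\sigma_d(\eps)/t\bigr)
\]
have modulus between $B^{-1}$ and $B$.
\end{defn}

\begin{thm}\label{THM:MAIN}
For each $B\ge 1$ there are a finite set $S=\{s_1<\dots<s_J\}$ of positive elements of $L$ and a Lipschitz map $G:\C^d\to P$ such that, whenever $\eps$ is $B$-adapted to $t$,
\begin{enumerate}
\item[(a)] every spacing at time $t$ lies in $\eps S$;
\item[(b)] the proportion of spacings equal to $\eps s_j$ is $G_j(\bm z)+O(1/t)$.
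\end{enumerate}
The implied constant depends only on $\om$, $R$, and $B$.
\end{thm}

To obtain quasiperiodicity it remains only to choose $\eps$. Suppose first that $\Phi$ has a single fundamental unit $0<u<1$, so that $\Phi$ is quadratic, or cubic with a pair of complex embeddings. As in \cite{BHJRS}, put $l(t)=\lceil-d\log_ut\rceil$ and call $\delta/u^{l(t)}$ a \emph{normalized spacing}. Let $k$ be the least positive integer with $u^kL=L$, which exists by Lemma~\ref{LEM:FIELD}.

\begin{thm}\label{THM:QP}
If $\Phi$ has one fundamental unit, then all normalized spacings lie in one finite set. Fix $\eta>0$, and let $\bm p(n)\in P$ be their distribution at time $t_n=\eta u^{-n/d}$.
\begin{enumerate}
\item[(a)] If $\Phi$ is cubic, there are $\theta>0$ and Lipschitz maps $g^{(0)},\dots,g^{(k-1)}:\T\to P$ such that
\[
\bm p(n)=g^{(n\bmod k)}(n\theta)+O(u^{n/2}).
\]
\item[(b)] If $\Phi$ is quadratic, then $\bm p(n)$ converges along each residue class modulo $k$, with error $O(u^n)$.
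\end{enumerate}
\end{thm}

When $k=1$, for instance when $L=\Z_\Phi$ or $L=\Z[u]$, part (a) is exactly the quasiperiodicity theorem \cite[Theorem 1.10]{BHJRS}. That theorem is stated with a single map $g$ for every basis of algebraic integers. However, its proof treats each $u^{l(t)}s_j$ as an element of $L$, and for $k>1$ the statement can fail (Proposition~\ref{PROP:RESIDUE}). So the residue classes in (a) are a necessary correction. Similarly, the error in (b) is given as $O(u^{2n})$ in \cite[Theorem 1.9]{BHJRS}, but $O(u^n)$ is best possible (Proposition~\ref{PROP:RATE}).

If the normalizing unit may be chosen freely, then one map suffices for every field and every basis.

\begin{thm}[Haynes--Roeder]\label{THM:HR}
Let $r$ be the rank of the unit group of $\Z_\Phi$. There are units $\eps(t)$, a finite set $S\subset L$, vectors $\bm\theta\in\R^d$ and $\bm\beta\in\R^r$, and a Lipschitz map $g:\T^d\times[0,1]^r\to P$ such that the numbers $\delta/\eps(t)$ lie in $S$ and have distribution
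\[
g\bigl(\bm\theta\log t,\{\bm\beta\log t\}\bigr)+O(1/t).
\]
Here $\{\cdot\}$ denotes the fractional part in each coordinate.
\end{thm}

This is \cite[Theorem A$'$]{HR}, where the error is stated as $O(\alpha^{\log t})$ for some $\alpha<1$. It implies at once that the spacings have bounded field norm, that they form a finite set up to units, and that the ratios of spacings at a common time form a finite set \cite[Theorems 1.5, 1.6 and Corollary 1.8]{BHJRS}.

Theorem~\ref{THM:BD} is proved in Section~\ref{SEC:BA}, Theorem~\ref{THM:MAIN} in Sections~\ref{SEC:ALG} and~\ref{SEC:DIST}, and Theorems~\ref{THM:QP} and~\ref{THM:HR} in Section~\ref{SEC:UNIT}. These proofs use only basic facts on norms and discriminants and, for Theorem~\ref{THM:HR}, Dirichlet's unit theorem. The examples in Section~\ref{SEC:EX} are not needed for them.

\section{The Badly Approximable Case}\label{SEC:BA}

Let $\om$ be badly approximable, and put $A=2^d/K$. For $N\ge1$,
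\begin{equation}\label{EQ:SEP}
x\in L\setminus\{0\},\quad|\m(x)|\le N\qquad\Longrightarrow\qquad|x|\ge KN^{-d}.
\end{equation}
This is the definition if $\m(x)\neq0$, and otherwise $x$ is a nonzero integer.

\begin{lem}\label{LEM:GREEDY}
For every $\xi\in\R$ and every integer $j\ge0$, there is $y\in L$ with $0\le\xi-y<2^{-jd}$ and $|\m(y)|\le2^{j+1}A$.
\end{lem}

\begin{proof}
For $j=0$ take $y=\lfloor\xi\rfloor$. Let $j\ge1$, and suppose that $y$ works for $j-1$. Two of the numbers $\n\cdot\om$ with $\n\in\{0,\dots,2^j\}^d$ lie within $2^{-jd}$ of each other modulo $1$. Together with (\ref{EQ:SEP}), this gives $x\in L$ with
\[
|\m(x)|\le2^j,\qquad K2^{-jd}\le x\le2^{-jd}.
\]
Let $a=\lfloor(\xi-y)/x\rfloor$, so that $0\le a\le A$. Then $0\le\xi-(y+ax)<x\le 2^{-jd}$ and $|\m(y+ax)|\le2^jA+2^jA$. Hence $y+ax$ works for $j$.
\end{proof}

\begin{lem}\label{LEM:LARGEST}
Every spacing at time $t$ is at most $(8A/\rho t)^d$.
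\end{lem}

\begin{proof}
If $\rho t<4A$, the bound exceeds $1$. Otherwise choose $j\ge0$ with $\rho t/8A<2^j\le\rho t/4A$. The set $tR$ contains a cube of side $2\rho t$. Let $\n$ be an integer point nearest to its center. Then $\n\cdot\om+y\in Y(t)$ for every $y\in L$ with $|\m(y)|\le\rho t/2$. Since $2^{j+1}A\le\rho t/2$, Lemma~\ref{LEM:GREEDY} shows that $Y(t)$ meets every interval $(\xi-2^{-jd},\xi]$. So no spacing exceeds $2^{-jd}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:BD}]
By (\ref{EQ:SEP}) with $N=2bt$, the distinct spacings differ from each other and from $0$ by at least $K(2bt)^{-d}$. By Lemma~\ref{LEM:LARGEST}, there are at most $(8A/\rho t)^d(2bt)^d/K$ of them.
\end{proof}

\section{The General Algebraic Case}\label{SEC:ALG}

The coordinates of $x\in L$ and its conjugates determine each other linearly. In one direction, $\sigma_\nu(x)=x+\m(x)\cdot(\sigma_\nu(\om)-\om)$, so that
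\begin{equation}\label{EQ:CONJ}
|\sigma_\nu(x)|\le|x|+C|\m(x)|
\end{equation}
for a constant $C$. In the other direction, a basis has nonzero discriminant, so all $d+1$ coordinates of $x$ are fixed linear combinations of $\sigma_0(x),\dots,\sigma_d(x)$. In particular, a subset of $L$ with bounded conjugates is finite, and there are $\bm c_0,\dots,\bm c_d\in\C^d$ such that
\begin{equation}\label{EQ:COORD}
\m(x)=x\,\bm c_0+\sum_{\nu=1}^d\sigma_\nu(x)\,\bm c_\nu\qquad(x\in L).
\end{equation}

The next lemma is classical; its first half is due to Perron \cite{PERRON}.

\begin{lem}\label{LEM:FIELD}
The vector $\om$ is badly approximable, and every unit of $\Z_\Phi$ has a positive power that preserves $L$.
\end{lem}

\begin{proof}
Choose an integer $q\ge1$ with $q\Z_\Phi\subset L\subset q^{-1}\Z_\Phi$. Given $\n\ne0$, take $x\in L$ with $\m(x)=\n$ and $|x|=\|\n\cdot\om\|$. The norm of $qx$ is a nonzero integer, so (\ref{EQ:CONJ}) gives
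\[
q^{-d-1}\le|\Nm(x)|\le\|\n\cdot\om\|\,\bigl((1+C)|\n|\bigr)^d.
\]
For the second claim, note that a unit permutes the finitely many groups between $q\Z_\Phi$ and $q^{-1}\Z_\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}(a)]
A spacing $\delta$ is $O(t^{-d})$ by Lemma~\ref{LEM:LARGEST}, and its other conjugates are $O(t)$ by (\ref{EQ:CONJ}). The unit $\eps$ has $|\sigma_\nu(\eps)|\asymp t$ for $\nu\ge1$, and so $\eps\asymp t^{-d}$, because its norm is $\pm1$. Hence $\delta/\eps$ is a positive element of $L$ whose conjugates are bounded in terms of $\om$, $R$, and $B$. There are only finitely many such elements.
\end{proof}

\section{The Asymptotic Distribution of Spacings}\label{SEC:DIST}

Let $S=\{s_1<\dots<s_J\}$ be any nonempty finite set of positive elements of $L$ for which Theorem~\ref{THM:MAIN}(a) holds.

\subsection{Partitions}
Let $\bm x\in\R^d$ and $\w=(\w_1,\dots,\w_J)\in(\R^d)^J$. If $\bm x\notin R$, put $\tau(\bm x,\w)=0$. If $\bm x\in R$, let $\tau(\bm x,\w)$ be the least $j$ with $\bm x+\w_j\in R$, or $J$ if there is no such $j$. The volumes
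\[
V_j(\w)=\vol\{\bm x:\tau(\bm x,\w)=j\},\qquad1\le j\le J,
\]
add up to $\vol R$.

\begin{lem}\label{LEM:STABLE}
For each $\w$ and each $0<h<\rho/2$ there is a set $E\subset\R^d$ of volume $O(h)$ such that
\[
\tau(\bm x',\w')=\tau(\bm x,\w)\qquad\text{whenever}\quad\bm x\notin E,\quad|\bm x'-\bm x|\le h,\quad|\w'-\w|\le h.
\]
The implied constant depends only on $R$ and $J$.
\end{lem}

\begin{proof}
After a translation we may assume that $[-\rho,\rho]^d\subset R$. Put $\lambda=2h/\rho$, so that every vector of norm at most $2h$ lies in $\lambda R$. If $|\bm y-\bm y'|\le2h$, then convexity gives
\[
\bm y\in(1-\lambda)R\ \Longrightarrow\ \bm y'\in R\ \Longrightarrow\ \bm y\in(1+\lambda)R.
\]
So $\bm y$ and $\bm y'$ are both in $R$ or both outside it, unless $\bm y$ lies in the shell $F=(1+\lambda)R\setminus(1-\lambda)R$. This shell has volume $\bigl((1+\lambda)^d-(1-\lambda)^d\bigr)\vol R=O(h)$. Since $\tau(\bm x,\w)$ depends only on which of $\bm x,\bm x+\w_1,\dots,\bm x+\w_J$ lie in $R$, we may take $E=F\cup\bigcup_j(F-\w_j)$.
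\end{proof}

\subsection{Proof of Theorem~\ref{THM:MAIN}(b)}
For $\bm z\in\C^d$ define
\[
\w_j(\bm z)=\re\sum_{\nu=1}^dz_\nu\,\sigma_\nu(s_j)\,\bm c_\nu,\qquad G_j(\bm z)=\frac{V_j(\w(\bm z))}{\vol R}.
\]
Lemma~\ref{LEM:STABLE} with $\bm x'=\bm x$ shows that the bounded functions $V_j$ are Lipschitz. So $G$ is a Lipschitz map into $P$.

Now let $\eps$ be $B$-adapted to $t$. We may assume that $t$ is large, since the claim is trivial for bounded $t$. Put $\bm v_j=\m(\eps s_j)/t$. By (\ref{EQ:COORD}),
\[
\bm v_j=\w_j(\bm z)+O(\eps/t)=\w_j(\bm z)+O(1/t).
\]
For $\n\in M(t)$, the minimum in (\ref{EQ:NEXT}) is attained in the subset $\eps S$ of $L$. It therefore equals $\eps s_j$ exactly when $\tau(\n/t,\bm v)=j$. With floors taken in each coordinate, the number of spacings equal to $\eps s_j$ is
\[
\#\{\n\in\Z^d:\tau(\n/t,\bm v)=j\}
=t^d\vol\bigl\{\bm x:\tau(\lfloor t\bm x\rfloor/t,\bm v)=j\bigr\}
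=t^d\bigl(V_j(\w(\bm z))+O(1/t)\bigr).
\]
The last step is Lemma~\ref{LEM:STABLE} with $\bm x'=\lfloor t\bm x\rfloor/t$, $\w'=\bm v$, and $h=O(1/t)$. Summing over $j$ gives $|M(t)|=t^d(\vol R+O(1/t))$, and dividing gives (b).\qed

\begin{rmk}
Words of $\ell$ consecutive spacings, and hence ratios of neighboring spacings, are also treated in \cite{HR}. To count them, replace $S$ by the set of sums of at most $\ell$ of its elements. Let $\tau$ record the first $\ell$ indices $j$ with $\bm x+\w_j\in R$, with a fixed default value if there are fewer. Lemma~\ref{LEM:STABLE} and the count above are unchanged.
\end{rmk}

\section{The Choice of the Unit}\label{SEC:UNIT}

\subsection{Proof of Theorem~\ref{THM:QP}}
The conjugates $\sigma_\nu(u)$, $\nu\ge1$, have the same modulus, which must be $u^{-1/d}$. Let $a\in\{0,\dots,k-1\}$ be the residue of $l(t)$ modulo $k$. Then $\eps=u^{l(t)-a}$ is $u^{-k/d}$-adapted to $t$. By Theorem~\ref{THM:MAIN}, the normalized spacings at time $t$ lie in $u^{-a}S$, and $u^{-a}s_j$ occurs with proportion $G_j(\bm z)+O(1/t)$. In particular, they always lie in the finite set $S\cup u^{-1}S\cup\dots\cup u^{1-k}S$.

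Now $l(t_n)=n+l(\eta)$. If $n$ runs through one residue class modulo $k$, then $a$ is constant and $\eps=u^{n+c}$ with $c$ constant. Let $\theta\in(0,2\pi]$ be the argument of $\sigma_1(u)$. Then
\[
z_1=\sigma_1(u)^{n+c}/t_n=\zeta e^{in\theta},\qquad\text{where }\zeta=\sigma_1(u)^c/\eta .
\]
In the cubic case $z_2=\overline{z_1}$. So (a) holds with the map that assigns to $\phi\in\T$ the weights $G_j(\zeta e^{i\phi},\overline\zeta e^{-i\phi})$ on the elements $u^{-a}s_j$, and weight $0$ on all others.

In the quadratic case $z_1=\pm\zeta$. Reflection in the midpoint of the interval $R$ shows that $V_j(-\w)=V_j(\w)$. Hence $G(-\zeta)=G(\zeta)$, which proves (b).\qed

\subsection{Proof of Theorem~\ref{THM:HR}}
Let $H\subset\R^{d+1}$ consist of the vectors with coordinate sum $0$ whose coordinates agree at complex conjugate embeddings. Dirichlet's unit theorem \cite[Theorem 38]{MARCUS} gives units $\eps_1,\dots,\eps_r$ for which the vectors $(\log|\sigma_\nu(\eps_j)|)_{0\le\nu\le d}$ form a basis of $H$. By Lemma~\ref{LEM:FIELD}, we may replace these units by powers that are positive and preserve $L$. Write $\sigma_\nu(\eps_j)=e^{\lambda_{j\nu}}$ with $\lambda_{j\nu}\in\C$. Since $(-d,1,\dots,1)\in H$, there are real numbers $\beta_j$ and $\theta_\nu$ with
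\[
\sum_{j=1}^r\beta_j\lambda_{j\nu}=1+i\theta_\nu\qquad(1\le\nu\le d).
\]
Put $\eps(t)=\prod_j\eps_j^{\lfloor\beta_j\log t\rfloor}$. Then
\[
z_\nu=\frac{\sigma_\nu(\eps(t))}{t}=\exp\Bigl(i\theta_\nu\log t-\sum_{j=1}^r\{\beta_j\log t\}\lambda_{j\nu}\Bigr).
\]
Thus $\eps(t)$ is $B$-adapted to $t$ for a fixed $B$, and $\bm z$ is a Lipschitz function of the point $(\bm\theta\log t,\{\bm\beta\log t\})$ of $\T^d\times[0,1]^r$. Composing this function with $G$ gives $g$.\qed

\section{Two Examples}\label{SEC:EX}

We now justify the two differences between Theorem~\ref{THM:QP} and the statements in \cite{BHJRS}. In both examples $\eta=1$, so that $l(t_n)=n$.

\begin{prop}\label{PROP:RESIDUE}
Let $\alpha=\sqrt[3]2$, $\om=(2\alpha,2\alpha^2)$, and $R=[0,1]^2$. There are no continuous $g:\T\to P$ and real $\theta'$ with $\bm p(n)=g(n\theta')+o(1)$.
\end{prop}

\begin{proof}
Here $\Z_\Phi=\Z[\alpha]$, $u=\alpha-1$, and $L=\Z+2\Z[\alpha]$. Modulo $2\Z[\alpha]$, the powers of $u$ cycle through $1$, $1+\alpha$, $1+\alpha^2$, $1+\alpha+\alpha^2$. So $k=4$. Suppose that $g$ and $\theta'$ exist.

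First let $\theta'/2\pi$ be irrational. Let $f_n$ be the proportion of normalized spacings at time $t_n$ that are congruent to $1$. Every spacing is congruent to $0$ or $1$, so $f_n=0$ unless $4\mid n$. Every tail of the sequence $(4j+1)\theta'$ is dense in $\T$. The corresponding components of $g$ therefore vanish identically, and $f_n\to0$.

On the other hand, let $Y'(t)$ be the analogue of $Y(t)$ for the vector $(\alpha,\alpha^2)$. The points of $Y(t)$ congruent to $0$ and to $1$ form the sets $2Y'(t)$ and $1+2Y'(t)$. By Lemma~\ref{LEM:LARGEST}, both sets meet every interval of length $C't^{-2}$, for some constant $C'$. Each such interval thus contains two consecutive points of $Y(t)$ whose difference is congruent to $1$. Since $|M(t)|=O(t^2)$, the numbers $f_n$ stay away from $0$ for large multiples $n$ of $4$. This is a contradiction.

Now let $\theta'/2\pi$ be rational. Then $\bm p(n)$ converges along the multiples of some positive integer divisible by $4$. For these $n$ we have $\eps=u^n$ and $\bm z=(e^{in\theta},e^{-in\theta})$. The number $\theta/2\pi$ is irrational, since otherwise a positive power of $u$ would have two equal conjugates and would be a rational unit. Hence every $G_j$ is constant on the circle of points $\bm z=(e^{i\phi},e^{-i\phi})$.

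Let $j$ be the first index for which this constant is nonzero. We may assume that $j<J$, by adjoining to $S$ a larger element that never occurs. The sets $R\cap(R-\w_{j'}(\bm z))$ with $j'<j$ have area $0$. Writing $\w_j(\bm z)=(x,y)$, we get
\[
G_j(\bm z)=\vol\bigl(R\cap(R-\w_j(\bm z))\bigr)=(1-|x|)(1-|y|).
\]
As $\phi$ varies, $(x,y)$ therefore stays on four hyperbolas. But $(x,y)$ is linear in $(\cos\phi,\sin\phi)$. It never vanishes, because (\ref{EQ:SEP}) keeps $\m(u^ns_j)/t_n$ away from $0$ for large $n$. So it traces an ellipse, which is again a contradiction.
\end{proof}

\begin{prop}\label{PROP:RATE}
Let $\omega_1=u=(\sqrt5-1)/2$ and $R=[0,1]$. With the convention of \cite{BHJRS} for counting spacings, the error in Theorem~\ref{THM:QP}(b) has exact order $u^n$ along the even integers.
\end{prop}

\begin{proof}
Let $n$ be large and even, and let $F_j$ be the Fibonacci numbers. Then $M(t_n)=\{0,\dots,N\}$, where $N=u^{-n}+u^n-1$, and $F_{n+1}\le N<F_{n+2}$. By the best approximation property of convergents, the smallest spacing is $F_{n+1}u-F_n=u^{n+1}$. It occurs once for each pair of elements of $M(t_n)$ with difference $F_{n+1}$. Put $\kappa=1/(u\sqrt5)<1$, so that $F_{n+1}=\kappa u^{-n}+O(u^n)$. Among the $N$ spacings inside $[0,1)$, the normalized value $u$ has proportion
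\[
\frac{N+1-F_{n+1}}{N}=(1-\kappa)+(1-\kappa)u^n+O(u^{2n}).\qedhere
\]
\end{proof}

\end{document}
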